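# A short proof of the functional Bahadur representation for smoothed functional linear quantile regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the functional Bahadur representation of Sang, Shang and Du. A single inequality, saying that the gradient of the objective is nearly a translate of the identity, yields existence, consistency, the convergence rate and the representation. The proof uses no fixed-point theorem, entropy bound, truncation or empirical Hessian. It needs fewer hypotheses than the original and gives a smaller remainder. It also covers every global minimizer when the smoothed loss is not convex.

## 1. Setting and results

### The estimator

Fix any $\tau\in(0,1)$ and an integer $m\ge1$. Let $(X_i,Y_i)$, $i\le n$, be independent copies of $(X,Y)\in L^2[0,1]\times\mathbb R$. The conditional $\tau$-quantile of $Y$ is $\alpha_0+\int X\beta_0$, where
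$$\theta_0=(\alpha_0,\beta_0)\in\mathcal H=\mathbb R\times H^m[0,1].$$
Let $F_X$ be the conditional distribution function of $\varepsilon=Y-\alpha_0-\int X\beta_0$, so that $F_X(0)=\tau$. Put
$$B=F_X'(0),\qquad V(\beta,\tilde\beta)=\mathbb E\Big[B\int X\beta\int X\tilde\beta\Big],\qquad J(\beta,\tilde\beta)=\int\beta^{(m)}\tilde\beta^{(m)}.$$

Let $\rho(x)=x(\tau-\mathbf 1_{x<0})$ be the check loss. For a kernel $k$ and a bandwidth $h=h_n>0$, let $\rho_h(x)=\int\rho(x+hz)k(z)\,dz$. Given $\lambda=\lambda_n>0$, the estimator $\hat\theta$ is a global minimizer over $\mathcal H$ of
$$\ell_n(\alpha,\beta)=\frac1n\sum_{i=1}^n\rho_h\Big(Y_i-\alpha-\int X_i\beta\Big)+\frac\lambda2J(\beta,\beta).$$

### Hypotheses

* **(H1)** For an integer $s\ge1$, the derivatives of $F_X$ of orders $1,\dots,s+1$ exist and are bounded, uniformly in $X$. The variable $B$ is bounded below by a positive constant, and $\mathbb E[BX]=0$.
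* **(H2)** The kernel $k$ is bounded, $\int(1+|z|^{s+1})|k|<\infty$, $\int k=1$, and $\int z^jk=0$ for $1\le j\le s$.
* **(H3)** The form $V$ is bounded and positive definite on $L^2$. There are functions $\phi_\nu$, $\nu\ge1$, with dense span in $H^m$, such that $V(\phi_\mu,\phi_\nu)=\mathbf 1_{\mu=\nu}$ and $J(\phi_\mu,\phi_\nu)=\gamma_\nu\mathbf 1_{\mu=\nu}$. For some $l>1/2$, $\gamma_\nu\asymp\nu^{2l}$ as $\nu\to\infty$.
* **(H4)** $\mathbb E(\int X\beta)^4\le M_0\{\mathbb E(\int X\beta)^2\}^2$ for all $\beta\in H^m$.
* **(H5)** With $\omega=\lambda^{1/(2l)}$, we have $\omega\to0$, $h^{s+1}=O(\omega^l)$ and $n^{-1/2}\omega^{-1}h^{-2}=O(1)$.

All of these follow from the hypotheses of Sang, Shang and Du [1]. (Their kernel is integrable with a bounded derivative, hence bounded.) Their hypotheses also include the following, which our main theorem does not need.

* **(E)** The derivative $k'$ is bounded, and $\|X\|_{L^2}$ has a finite exponential moment. For some $0\le a<l-1/2$, $\|\phi_\nu\|_{L^2}=O(\nu^a)$. With $\eta=(2l-2a-1)/(4m)$,
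$$n^{-1/2}\omega^{-a-1-\eta}h^{-1}\log n\,(\log\log n)^{1/2}\to0.$$

As in [1, 2], give $\mathcal H$ the inner product
$$\langle\theta,\tilde\theta\rangle=\alpha\tilde\alpha\,\mathbb EB+V(\beta,\tilde\beta)+\lambda J(\beta,\tilde\beta).$$
For fixed $\lambda$, its norm $\|\cdot\|$ is equivalent to the usual one. Indeed, $J$ controls $\beta$ modulo polynomials of degree less than $m$, and $V$ is positive definite on those polynomials. So $\mathcal H$ is a Hilbert space. We take gradients in this inner product, so $\nabla\ell_n$ is the score $S_{n,h\lambda}$ of [1].

Put
$$r_n=(n\omega)^{-1/2}+\omega^l,\qquad \delta_n=n^{-1/2}\omega^{-1}h^{-1}.$$
By (H5),
$$h\to0,\qquad r_n\to0,\qquad \delta_n=O(h),\qquad h^{s+1}=O(r_n).\tag{1}$$

### Previous results

The main theorem of [1], Theorem 3.3, states under the hypotheses of that paper that
$$\|\hat\theta-\theta_0+\nabla\ell_n(\theta_0)\|=O_P(a_n)$$
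for each $\tau$, where
$$a_n=n^{-1/2}\omega^{-\frac{4ma+6m-1}{4m}}r_nh^{-1}\log n\,(\log\log n)^{1/2}+2h^{-1}r_n^2.$$

The proof in [1] is the only one I know. It follows the method of Shang and Cheng [2]. It uses two Banach fixed-point arguments, three Fréchet derivatives of $\ell_n$, truncation of the covariates, and three applications of an empirical-process bound over Sobolev balls [2, Lemma 3.4].

For vector covariates, Bahadur representations for the smoothed loss are due to Fernandes, Guerre and Horta [3] and, in growing dimension, to He, Pan, Tan and Zhou [4]. Chang, Wang, Lian and Zhou [5] recently proved error bounds for smoothed nonparametric quantile regression in a reproducing kernel Hilbert space, with $k\ge0$.

### What is new

**Theorem 1.** *Assume (H1)–(H5). With probability tending to one, $\ell_n$ has a global minimizer. Uniformly over all global minimizers $\hat\theta$,*
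$$\|\hat\theta-\theta_0\|=O_P(r_n),\qquad \|\hat\theta-\theta_0+\nabla\ell_n(\theta_0)\|=O_P\big((\delta_n+h^s+r_n)\,r_n\big).$$

This contains [1, Theorem 3.3]. Since $(4ma+6m-1)/(4m)\ge5/4$, the term $\delta_nr_n$ is of smaller order than the first term of $a_n$. By (1), $(h^s+r_n)r_n=O(h^{-1}r_n^2)$, which is the order of the second term.

The main contribution is the proof, given in full in Sections 2 and 3. It also fills a gap. For $s\ge2$ the kernel changes sign, so $\rho_h$ is not convex. The argument in [1] constructs a stationary point near $\theta_0$ and identifies it with the minimizer, without excluding distant minimizers. This case matters: the inference results of [1] assume $\sqrt n\,h^{s+1}\to0$, which together with (H5) forces $s\ge2$.

Section 4 is not needed for Theorem 1. It recovers the separate uniqueness assertion of [1, Theorem 3.2].

**Credit for the ingredients.** Lemma 2 combines symmetrization with the two-coordinate case of Maurer's contraction argument [6], which extends [7, 8]. We prove it in full. Foster, Sekhari and Sridharan [9] used vector contraction to control empirical gradients. Localization by convexity is classical [10], and comparison of a smoothed loss with the check loss is used in [3, 11]. Iterating a localized bound goes back at least to [12].

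## 2. A maximal inequality

**Lemma 2.** *Let $U$ be the closed unit ball of $\mathcal H$. Let $(f_i,\Lambda_i,R_i)$ be i.i.d., where $\Lambda_i\ge0$, $R_i\in\mathcal H$ and $\mathbb E\Lambda_1^2\|R_1\|^2<\infty$. Suppose that the random functions $f_i:U^2\to\mathbb R$ satisfy $f_i(0,0)=0$ and*
$$|f_i(u,v)-f_i(u',v')|\le\Lambda_i\big(|\langle R_i,u-u'\rangle|+|\langle R_i,v-v'\rangle|\big).$$
*Then*
$$\mathbb E\sup_{U^2}\frac1n\sum_i(f_i-\mathbb Ef_i)\le8\sqrt{\frac{\mathbb E\Lambda_1^2\|R_1\|^2}{n}}.$$

*Proof.* Let $\sigma_i,\sigma_i'$ be independent uniform signs, and let $\tilde f_i$ be independent copies of the $f_i$. By Jensen's inequality and symmetry,
$$\mathbb E\sup\sum_i(f_i-\mathbb Ef_i)\le\mathbb E\sup\sum_i(f_i-\tilde f_i)=\mathbb E\sup\sum_i\sigma_i(f_i-\tilde f_i)\le2\,\mathbb E\sup\sum_i\sigma_if_i.$$

We replace each $\sigma_if_i$ by the linear function $g_i(u,v)=2\Lambda_i\langle R_i,\sigma_iu+\sigma_i'v\rangle$. Write $\mathbb E_i$ for the average over $\sigma_i,\sigma_i'$ alone. Since $\mathbb E_i|\sigma_ip+\sigma_i'q|=\max(|p|,|q|)$ for real $p,q$,
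$$|f_i(x)-f_i(y)|\le\mathbb E_i|g_i(x)-g_i(y)|\qquad(x,y\in U^2).$$
Hence, for any bounded $A:U^2\to\mathbb R$ not depending on $\sigma_i,\sigma_i'$,
$$\begin{aligned}
2\,\mathbb E_i\sup(A+\sigma_if_i)&=\sup_{x,y}\{A(x)+A(y)+f_i(x)-f_i(y)\}\\
&\le\mathbb E_i\sup_{x,y}\{A(x)+A(y)+|g_i(x)-g_i(y)|\}\\
&=\mathbb E_i\{\sup(A+g_i)+\sup(A-g_i)\}=2\,\mathbb E_i\sup(A+g_i).
\end{aligned}$$
The absolute value can be dropped because $x$ and $y$ may be exchanged. Making the replacement for $i=1,\dots,n$ in turn gives
$$\mathbb E\sup\sum_i\sigma_if_i\le\mathbb E\sup\sum_ig_i=4\,\mathbb E\Big\|\sum_i\sigma_i\Lambda_iR_i\Big\|\le4\sqrt{n\,\mathbb E\Lambda_1^2\|R_1\|^2}.\qquad\square$$

## 3. Proof of Theorem 1

Throughout, $n$ is large and constants do not depend on $n$. Statements about suprema over minimizers are read in outer probability.

By the Riesz theorem, define $R\in\mathcal H$ and an operator $P_\lambda$ by
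$$\langle R,\theta\rangle=\alpha+\int X\beta,\qquad\langle P_\lambda\theta,\tilde\theta\rangle=\lambda J(\beta,\tilde\beta).$$
Because $\mathbb E[BX]=0$,
$$\langle u,v\rangle=\mathbb E[B\langle R,u\rangle\langle R,v\rangle]+\langle P_\lambda u,v\rangle.\tag{2}$$
Let
$$\psi(t)=-\rho_h'(\varepsilon-t)=\int_{-\infty}^{(t-\varepsilon)/h}k(z)\,dz-\tau.$$
This random function is bounded by a constant and is $(\|k\|_\infty/h)$-Lipschitz. Write $R_i,\psi_i$ for the versions belonging to observation $i$. The function $L(u)=\ell_n(\theta_0+u)$ has gradient
$$S(u)=\frac1n\sum_i\psi_i(\langle R_i,u\rangle)R_i+P_\lambda(\theta_0+u).$$

### Step 1. Moments and bias

For $u=(\alpha,\beta)$, (H4) and the lower bound on $B$ give
$$\big(\mathbb E\langle R,u\rangle^4\big)^{1/2}\le C\{\alpha^2\,\mathbb EB+V(\beta,\beta)\}\le C\|u\|^2.\tag{3}$$
The vectors $e_0=((\mathbb EB)^{-1/2},0)$ and $e_\nu=(0,(1+\lambda\gamma_\nu)^{-1/2}\phi_\nu)$ form an orthonormal basis. Apply Minkowski's inequality to $\|R\|^2=\sum_\nu\langle R,e_\nu\rangle^2$ and use the first inequality in (3):
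$$\big(\mathbb E\|R\|^4\big)^{1/2}\le C\Big(1+\sum_{\nu\ge1}\frac1{1+\lambda\gamma_\nu}\Big)\le\frac C\omega.\tag{4}$$
The last step compares the sum with $\int_0^\infty(1+(\omega x)^{2l})^{-1}dx$.

By Fubini's theorem,
$$G(t):=\mathbb E[\psi(t)\mid X]=\int F_X(t-hz)k(z)\,dz-\tau.$$
Expand $F_X$ and $F_X'$ at zero by Taylor's formula. The vanishing moments of $k$ and the bounds in (H1) give
$$|G(0)|\le Ch^{s+1},\qquad|G'(0)-B|\le Ch^s,\qquad|G''|\le C.\tag{5}$$

Testing against unit vectors and using (3) and (5), we get
$$\|\mathbb ES(0)\|\le Ch^{s+1}+\{\lambda J(\beta_0,\beta_0)\}^{1/2}=O(\omega^l).$$
By independence and (4), $\mathbb E\|S(0)-\mathbb ES(0)\|^2\le C/(n\omega)$. Therefore
$$\|S(0)\|=O_P(r_n).\tag{6}$$

### Step 2. The gradient is nearly a translate of the identity

Put $\Delta(u)=S(u)-S(0)$. For a unit vector $v$, (2) gives
$$\langle\mathbb E\Delta(u)-u,v\rangle=\mathbb E\big[\{G(\langle R,u\rangle)-G(0)-B\langle R,u\rangle\}\langle R,v\rangle\big].$$
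By (5), $|G(t)-G(0)-Bt|\le C(h^s|t|+t^2)$. Cauchy–Schwarz and (3) therefore bound the right side by $C_0(h^s+\|u\|)\|u\|$, for a constant $C_0>0$.

Define the nondecreasing function
$$Z(r)=\sup_{\|u\|\le r}\|\Delta(u)-\mathbb E\Delta(u)\|.$$
We have shown that, simultaneously for all $u\in\mathcal H$,
$$\boxed{\ \|S(u)-S(0)-u\|\le Z(\|u\|)+C_0(h^s+\|u\|)\|u\|.\ }\tag{7}$$

For fixed $r>0$, $Z(r)$ is the supremum in Lemma 2 for
$$f_i(u,v)=\{\psi_i(r\langle R_i,u\rangle)-\psi_i(0)\}\langle R_i,v\rangle.$$
The first factor is $(r\|k\|_\infty/h)$-Lipschitz in $\langle R_i,u\rangle$ and is bounded by $r\|k\|_\infty\|R_i\|/h$. The second is bounded by $\|R_i\|$. So the lemma applies with $\Lambda_i=r\|k\|_\infty\|R_i\|/h$, and (4) gives
$$\mathbb EZ(r)\le C\delta_nr\qquad\text{for every }r>0.\tag{8}$$

Fix $c=1/(4C_0)$. For large $n$ we have $h^s\le c$, and then (7) implies
$$\|S(u)-u\|\le\tfrac12\|u\|+\|S(0)\|+Z(\|u\|)\qquad(\|u\|\le c).\tag{9}$$

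### Step 3. Minimizers exist and lie in the ball of radius $c$

By (9), (6) and (8), uniformly over $\|w\|=c$,
$$L(w)-L(0)=\int_0^1\langle S(tw),w\rangle\,dt\ge\frac{c^2}4-c\{\|S(0)\|+Z(c)\}=\frac{c^2}4-o_P(1).\tag{10}$$

Let $L_0$ be $L$ with $\rho$ in place of $\rho_h$. Then $L_0$ is convex. Since $\rho$ is 1-Lipschitz, $|L-L_0|\le\kappa h$ everywhere, where $\kappa=\int|zk(z)|\,dz$. If $\|u\|\ge c$ and $L(u)\le L(0)$, then $w=cu/\|u\|$ satisfies
$$L(w)\le\max\{L_0(0),L_0(u)\}+\kappa h\le L(0)+2\kappa h.$$
Since $h\to0$, (10) rules this out on an event $\mathcal E_n$ whose probability tends to one.

Thus, on $\mathcal E_n$, we have $L(u)>L(0)$ whenever $\|u\|\ge c$. The function $L$ is weakly lower semicontinuous, being a continuous function of finitely many bounded linear functionals plus a continuous convex penalty. It therefore attains its minimum on the weakly compact ball $\{\|u\|\le c\}$. On $\mathcal E_n$ this minimum is global, and every global minimizer lies in the ball.

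### Step 4. The rate and the representation

On $\mathcal E_n$, let $D\le c$ be the supremum of $\|\hat u\|$ over all global minimizers $\hat u=\hat\theta-\theta_0$ of $L$. Put $D=0$ elsewhere. Each minimizer satisfies $S(\hat u)=0$, so (9) gives
$$D\le2\|S(0)\|+2Z(D).\tag{11}$$

For any deterministic $t_n>0$,
$$D=O_P(t_n)\quad\Longrightarrow\quad Z(D)=O_P(\delta_nt_n).\tag{12}$$
Indeed, monotonicity of $Z$, Markov's inequality and (8) give, for every $M>0$,
$$\Pr\{Z(D)>M^2\delta_nt_n\}\le\Pr\{D>Mt_n\}+C/M.$$

Since $\delta_n=O(h)$, (6), (11) and (12) show that $D=O_P(t_n)$ implies $D=O_P(r_n+ht_n)$. Start with $t_n=1$ and apply this implication $s+1$ times. By (1),
$$D=O_P(r_n+h^{s+1})=O_P(r_n).$$

Finally, put $u=\hat u$ in (7) and use (12) with $t_n=r_n$. On $\mathcal E_n$, every global minimizer satisfies
$$\|\hat u+S(0)\|\le Z(D)+C_0(h^s+D)D=O_P\big((\delta_n+h^s+r_n)r_n\big).$$
Since $S(0)=\nabla\ell_n(\theta_0)$, this proves Theorem 1. $\square$

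## 4. Complement: uniqueness

**Proposition 3.** *Under (H1)–(H5) and (E), the global minimizer is unique with probability tending to one.*

*Proof.* Put $N=\omega^{-a-1/2-\eta}$. Since $0<\eta<l-a-1/2$, (E) gives
$$r_nN=n^{-1/2}\omega^{-a-1-\eta}+\omega^{l-a-1/2-\eta}\to0.$$
Let $r=(r_n/N)^{1/2}$, so that $r/r_n\to\infty$, $r\to0$ and $rN\to0$. By Theorem 1, it suffices to show that $L$ is strictly convex on $\{\|u\|\le r\}$ with probability tending to one.

Let $W=1+\|X\|_{L^2}$, which has moments of all orders. Parseval's identity gives
$$\|R\|^2\le CW^2\Big(1+\sum_\nu\frac{\nu^{2a}}{1+\lambda\gamma_\nu}\Big)\le CW^2\omega^{-2a-1}=CN^2(\omega^\eta W)^2.$$
Split according to whether $\omega^\eta W\le1$. For a sufficiently large fixed $p\ge6$, (4) yields
$$\mathbb E\|R\|^6\le CN^2\,\mathbb E\|R\|^4+CN^6\omega^{\eta p}\,\mathbb EW^p\le CN^2\omega^{-2}.\tag{13}$$

The second derivative of $L$ at $u$ in a unit direction $v$ is
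$$Q(u,v)=\frac1n\sum_i\psi_i'(\langle R_i,u\rangle)\langle R_i,v\rangle^2+\langle P_\lambda v,v\rangle.$$
By (2), (3) and (5), $\mathbb EQ(u,v)\ge1-C(h^s+r)$ for $\|u\|\le r$. Apply Lemma 2 with
$$f_i(u,v)=-\psi_i'(r\langle R_i,u\rangle)\langle R_i,v\rangle^2,\qquad\Lambda_i=C\big(rh^{-2}\|R_i\|^2+h^{-1}\|R_i\|\big).$$
By (4), (13) and (1),
$$\mathbb E\sup_{\|u\|\le r,\ \|v\|=1}\{\mathbb EQ(u,v)-Q(u,v)\}_+\le C\Big(rN\frac{\delta_n}h+\delta_n\Big)\to0.$$
So, with probability tending to one, $Q(u,v)\ge1/2$ for all such $u$ and $v$. $\square$
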